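\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{A short proof of the non-Abelian Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maurer--Cartan equation, Lie superalgebras, supermanifolds, multiplicative integral, superconnections, $Q$-manifolds}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{abstract}
Voronov proved that on a contractible supermanifold every odd form $\omega$ with values in a Lie superalgebra and with $d\omega+\omega^2=0$ can be written as
$$\omega=gCg^{-1}-dg\,g^{-1}$$
with $C$ constant. We obtain this theorem, and the homotopy formula for arbitrary curvature that lies behind it, by using one instance of the product rule twice. The curvature is neither expanded in components nor subjected to a gauge transformation. The same identity shows that homotopy and gauge equivalence coincide for odd elements of a differential Lie superalgebra.
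\end{abstract}

\maketitle

\section{Introduction}

A flat connection on a contractible manifold has a parallel frame. In terms of the connection $1$-form, the Maurer--Cartan equation
\begin{equation}\label{eq.mc}
    d\omega+\omega^2=0
\end{equation}
implies that $\omega=-dg\,g^{-1}$ for a group-valued function $g$. Here $\omega^2$ means $\frac12[\omega,\omega]$.

Voronov~\cite{V} extended this to all odd forms, inhomogeneous or pseudodifferential, on a contractible supermanifold $M$, with values in the Lie superalgebra $\g$ of a Lie supergroup $G$. His non-Abelian Poincar\'e lemma says that \eqref{eq.mc} implies
\begin{equation}\label{eq.main}
    \omega=gCg^{-1}-dg\,g^{-1}\,,
\end{equation}
where $C\in\g_{\bar1}$ is the value of $\omega$ at a base point and the $G$-valued form $g$ is a multiplicative integral.

Our purpose is to point out the following proof. Pull $\omega$ back to $M\times[0,1]$ by a contraction that is constant at $t=0$, and consider there the superconnection $D=d+\omega$ in the sense of Quillen~\cite{Q}. It satisfies $D^2=0$.

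\begin{quote}
Call a matrix form $s$ \emph{parallel} if neither $s$ nor $Ds$ contains $dt$. This is a linear ordinary differential equation in $t$; let $u$ be its solution with initial value $1$. Then $Du$ is parallel too, because $D(Du)=0$. Its initial value is $C$, so $Du=uC$. At $t=1$ this is \eqref{eq.main}.
\end{quote}

In Section~\ref{sec.homotopy} we write the argument out, with arbitrary curvature and for groups that need not consist of matrices. This gives Voronov's homotopy formula, and the Poincar\'e lemma follows in Section~\ref{sec.poincare}. Section~\ref{sec.examples} contains examples. In Section~\ref{sec.discussion} we compare the proof with earlier ones and treat abstract differential Lie superalgebras. All the theorems and corollaries are due to Voronov; our contribution concerns only the proof, which uses no result of~\cite{V}.

\section{Multiplicative integral and the homotopy formula}\label{sec.homotopy}

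A form on a supermanifold $M$ is a function on $\Pi TM$, and a $G$-valued form is a map $\Pi TM\to G$. Let $I=[0,1]$, with coordinate $t$. A form on $M\times I$ is uniquely written as $s=a+dt\,b$ with $a$ and $b$ free of $dt$, and we put $\iota s=b$. Thus $\iota=\partial/\partial(dt)$ is an odd derivation. We write $\dot s$ for $\partial s/\partial t$ and $s(t)$ for the pull-back of $s$ to $M\times\{t\}$.

Let $\omega$ be any odd $\g$-valued form on $M\times I$, with curvature $\Omega=d\omega+\omega^2$. Let $u$ be the $G$-valued form, free of $dt$, that solves
\begin{equation}\label{eq.ode}
    \dot u+(\iota\omega)\,u=0\,,\qquad u(0)=1\,.
\end{equation}
The \emph{multiplicative integrals} of $-\omega$ over $[0,1]$ and $[t,1]$ are
\begin{equation*}
    g=\operatorname{T\,exp}\int_0^1(-\omega):=u(1)
    \qquad\text{and}\qquad
    g(1,t):=u(1)\,u(t)^{-1}\,.
\end{equation*}

\begin{rem}
For finite-dimensional $G$ the solution exists on all of $I$, since the equation is right-invariant. For infinite-dimensional $G$ its existence is a standing hypothesis, as in \cite[Remark~2.1]{V}. The hypothesis cannot be avoided: for $M=I$ and $\omega=dt\,b(t)$, the conclusion \eqref{eq.main} is itself the equation $\dot g+bg=0$.
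\end{rem}

\begin{rem}\label{rem.matrix}
Matrix notation involves no loss of generality, because `matrix' may be read as `operator in the regular representation'. Namely, let a $G$-valued form $v$ act on functions on $\Pi T(M\times I)\times G$ by
\begin{equation*}
    (vf)(z,h)=f\bigl(z,v(z)^{-1}h\bigr)\,,
\end{equation*}
and let $\g$-valued forms act by the corresponding vector fields along $G$. This action is faithful, and it turns the bracket into the commutator and $\Ad v$ into conjugation. The vector fields $d$, $\iota$ and $\partial/\partial t$ act on operators by commutators. By the chain rule, $dv\,v^{-1}$ and $\dot v\,v^{-1}$ then represent the logarithmic derivatives of $v$. In infinite dimensions one takes locally defined functions; the terms of any one equation below all move the domains in the same way. If $G$ is a group of transformations of a supermanifold, functions on that supermanifold will also do.
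\end{rem}

\begin{thm}[{\cite[Theorem~2.1]{V}}]\label{thm.homotopy}
For every odd $\g$-valued form $\omega$ on $M\times I$,
\begin{equation}\label{eq.homotopy}
\boxed{\;
    -dg\,g^{-1}+\int_0^1\! dt\; g(1,t)\,(\iota\Omega)\,g(1,t)^{-1}
    =\omega(1)-g\,\omega(0)\,g^{-1}\,.\;}
\end{equation}
\end{thm}

\begin{proof}
For a matrix form $s$ put $Ds=ds+\omega s$. Since $\omega$ is odd, $D^2s=\Omega s$. If $s$ is free of $dt$, the coefficient of $dt$ in $D(us)$ is $\dot us+u\dot s+(\iota\omega)us$. By \eqref{eq.ode}, therefore,
\begin{equation}\label{eq.key}
    \iota D(us)=u\dot s\qquad\text{whenever }\iota s=0\,.
\end{equation}
Take $s=1$. We find that $Du$ is free of $dt$, and hence so is the $\g$-valued form $\alpha=u^{-1}Du=u^{-1}du+u^{-1}\omega u$. So we may take $s=\alpha$:
\begin{equation}\label{eq.alpha}
    u\dot\alpha=\iota D(Du)=(\iota\Omega)\,u\,.
\end{equation}
Thus $\alpha(1)-\alpha(0)=\int_0^1dt\;u^{-1}(\iota\Omega)u$. Here $\alpha(0)=\omega(0)$ and $\alpha(1)=g^{-1}dg+g^{-1}\omega(1)g$, and conjugating by $g$ gives \eqref{eq.homotopy}.
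\end{proof}

Curvature commutes with pull-backs, so the theorem has the following consequence.

\begin{cor}\label{cor.maps}
Let $F\colon M\times I\to N$ be a homotopy from $f_0$ to $f_1$, and let $\omega$ be an odd $\g$-valued form on $N$ with curvature $\Omega$. Then
\begin{equation*}
    f_1^*\omega=g\,(f_0^*\omega)\,g^{-1}-dg\,g^{-1}
    +\int_0^1\! dt\; g(1,t)\,(\iota F^*\Omega)\,g(1,t)^{-1}\,,
\end{equation*}
where $g$ and $g(1,t)$ are the multiplicative integrals of $-F^*\omega$. If $\Omega=0$, the two pull-backs are gauge-equivalent.
\end{cor}

\section{Non-Abelian Poincar\'e lemma}\label{sec.poincare}

Let $M$ be contractible, and choose $H\colon M\times I\to M$ with $H(x,0)=x_0$ and $H(x,1)=x$. Let $\omega$ satisfy \eqref{eq.mc}. Its pull-back to the point $x_0$ is an odd element $C$ of $\g$, and the pull-back of \eqref{eq.mc} reads $C^2=0$. In Corollary~\ref{cor.maps} with $F=H$ we have $f_0^*\omega=C$ and $f_1^*\omega=\omega$, and the integral vanishes. This establishes the main theorem.

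\begin{thm}[{\cite[Theorem~3.1 and Proposition~3.1]{V}}]\label{thm.poincare}
Let $\omega$ be an odd $\g$-valued form on a contractible supermanifold, with $d\omega+\omega^2=0$. Then
\begin{equation*}
    \omega=gCg^{-1}-dg\,g^{-1}\,,\qquad
    g=\operatorname{T\,exp}\int_0^1(-H^*\omega)\,,
\end{equation*}
where $H$ is any contraction to a point $x_0$ and $C\in\g_{\bar1}$ is the value of $\omega$ at $x_0$. Moreover, $C^2=0$.
\end{thm}

On a star-shaped domain in $\mathbb R^{n|m}$ one can take $H(x,t)=tx$. The coefficient in \eqref{eq.ode} is then
\begin{equation*}
    \iota H^*\omega=x^a\,\frac{\partial\omega}{\partial(dx^a)}(tx,t\,dx)\,.
\end{equation*}

\begin{cor}
On a contractible supermanifold, evaluation at $x_0$ identifies the gauge classes of odd solutions of \eqref{eq.mc} with the adjoint orbits of the elements $C\in\g_{\bar1}$ such that $C^2=0$.
\end{cor}

\begin{proof}
A gauge equivalence restricts to a conjugation at $x_0$. Conversely, each solution is equivalent to its value at $x_0$, and conjugation by a constant is a gauge transformation. Finally, each $C$ with $C^2=0$ is itself a solution.
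\end{proof}

\section{Examples}\label{sec.examples}

\begin{ex}
For scalar forms, $g=\exp(-K\omega)$ with $K=\int_0^1dt\;\iota$. Formula \eqref{eq.homotopy} becomes the usual $dK\omega+Kd\omega=\omega(1)-\omega(0)$.
\end{ex}

Suppose now that $\g$ has an additional $\mathbb Z$-grading, called weight, and give $dx$ and $dt$ weight $1$. If $\omega$ has total weight $1$, then $\iota H^*\omega$ has weight $0$, so $g$ preserves weights. The next example is the principal application in \cite[\S4]{V}. The algebra $\g$ in it is in general infinite-dimensional, and we check that \eqref{eq.ode} can be solved.

\begin{ex}[Transitive non-linear Lie algebroids]
Let $U$ be a star-shaped domain and $N$ a graded manifold with finitely many coordinates $y^i$, all of positive weight. Consider on $\Pi TU\times N$ a homological vector field of weight $1$,
\begin{equation*}
    Q=d+\omega\,,\qquad \omega=Q^i(x,dx,y)\,\frac{\partial}{\partial y^i}\,.
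\end{equation*}
The form $\omega$ takes values in vector fields on $N$, and $Q^2=0$ is equation \eqref{eq.mc}.

The derivation $\iota H^*\omega$ preserves weight and annihilates $x$ and $dx$. There are finitely many monomials in $dx,y$ of each weight. Hence, weight by weight, \eqref{eq.ode} is a finite linear system depending on the parameter $x$, and it has an invertible solution on $I$. For functions $f_1,f_2$ on $\Pi TU\times N$, both $u(f_1f_2)$ and $(uf_1)(uf_2)$ solve the same Cauchy problem. So $g$ is an automorphism of the algebra of functions, preserving weights and fixing $x$ and $dx$.

Theorem~\ref{thm.poincare} says that $Q=g\circ(d+C)\circ g^{-1}$. In the coordinates $x$, $dx$ and $z^i=g(y^i)$ this means
\begin{equation*}
    Q=dx^a\frac{\partial}{\partial x^a}+Q^i(0,0,z)\,\frac{\partial}{\partial z^i}\,.
\end{equation*}
When all the $y^i$ have weight $1$, this is the local triviality of transitive Lie algebroids \cite[Ch.~8]{M}.
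\end{ex}

\section{Discussion}\label{sec.discussion}

Apart from the definition of $u$, we have used two facts: $D^2=\Omega$, and the product rule in the form \eqref{eq.key}. Let us compare this with earlier work.

The proof in \cite{V} rests on three calculations. It finds the $t$-derivatives of $u^{-1}du$ and of $u^{-1}\omega u$ at $dt=0$, expands the curvature in components, and then matches the terms. Demessie and S\"amann \cite[\S3]{DS} carry these calculations over to higher gauge theory. For superconnections on graded vector bundles, Igusa~\cite{I} and Arias Abad, Quintero V\'elez and V\'elez V\'asquez~\cite{AQV} work with Chen's iterated integrals. Guan \cite[Theorem~6.2]{G} proves a version for complete $L_\infty$-algebras by homotopical algebra.

The shortest alternative known to us is the classical passage to the temporal gauge; Pridham \cite[Lemma~5.12]{P} uses an argument of this kind for holomorphic forms with values in an associative algebra. In our notation it has three steps:
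\begin{enumerate}
\item[(a)] the gauge transform $\alpha$ of $\omega$ is free of $dt$;
\item[(b)] the curvature of $\alpha$ is $u^{-1}\Omega u$;
\item[(c)] the coefficient of $dt$ in the curvature of $\alpha$ is $\dot\alpha$.
\end{enumerate}
We use the same form $\alpha$, and \eqref{eq.key} is just the calculation behind (a), made with an arbitrary factor $s$. Once that factor is allowed, step (a) can be applied to its own output. Steps (b) and (c) disappear, and the curvature of $\alpha$ is never formed.

Another familiar route is Cartan's: $[D,\iota]$ commutes with $D$ when $D^2=0$, so its flow preserves $D$. Compare \cite[\S4]{KLS} and \cite{BF}. There one computes the commutator, passes from infinitesimal to finite invariance, and identifies the flow with the multiplicative integral. Our proof needs no flow on the cylinder.

\begin{rem}
The idea closest to ours is a classical one for ordinary connections. If a section is parallel in one direction, its covariant derivative in a second direction satisfies a transport equation whose source is the curvature; see, for example, \cite{Y}. A superconnection is not determined by directional covariant derivatives. Our observation is that the single operator $D$ can replace both of them, whatever the degrees of the components of $\omega$. We do not know of an earlier proof of Voronov's theorem along these lines, although so short an argument may be familiar to some experts.
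\end{rem}

The proof also covers the abstract setting of \cite[\S5]{V}. Let $\g$ carry an odd derivation $\delta$ with $\delta^2=0$, induced by a multiplicative homological vector field on $G$, which we also denote by $\delta$. On forms on $I$ put $d=\delta+dt\,\partial/\partial t$. The flow of $\delta$ is an action of $\mathbb R^{0|1}$ on $G$ by automorphisms. So in the representation of Remark~\ref{rem.matrix}, $\delta$ is the commutator with the generator of the induced action on functions, and the proof of Theorem~\ref{thm.homotopy} applies as written.

Following \cite{V}, call odd elements $\omega^0,\omega^1$ of $\g$ \emph{homotopic} if there is an odd $\g$-valued form $\omega$ on $I$ with $\omega(0)=\omega^0$, $\omega(1)=\omega^1$ and $\iota\Omega=0$. They need not satisfy the Maurer--Cartan equation.

\begin{thm}[{\cite[Theorem~5.2]{V}}]
For connected $G$, odd elements $\omega^0$ and $\omega^1$ are homotopic exactly when $\omega^1=g\,\omega^0g^{-1}-\delta g\,g^{-1}$ for some $g\in G$.
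\end{thm}

\begin{proof}
Given a homotopy, \eqref{eq.homotopy} provides $g$. Given $g$, join $1$ to $g$ by a smooth path $u$ and put $\omega=u\,\omega^0u^{-1}-du\,u^{-1}$. This form has the required end values, and $u$ solves \eqref{eq.ode} for it. Since $\alpha=\omega^0$ does not depend on $t$, equation \eqref{eq.alpha} gives $\iota\Omega=0$.
\end{proof}

For Maurer--Cartan elements of pronilpotent algebras this statement goes back to Schlessinger and Stasheff~\cite{SS}; see also Chuang and Lazarev~\cite{CL}. A version for smooth homotopies in topological associative algebras is \cite[Theorem~4.4]{CHL}.

We end with the geometric meaning of the flat case. Take forms on $M\times I$ with values in a representation of $G$. Those with $\iota s=\iota Ds=0$ are the analogs, for $D$, of the basic forms of the projection $M\times I\to M$. They make a subcomplex, simply because $D^2=0$. Restriction of this subcomplex to either end of the cylinder is a chain map, and it is bijective by \eqref{eq.ode}. The multiplicative integral $g$ is the resulting isomorphism between the complexes at the two ends, and the gauge equivalence expresses the fact that it commutes with their differentials.

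\end{document}
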